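\documentclass[10pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,fullpage,hyperref}
\numberwithin{equation}{section}

\newcommand\PHI{\boldsymbol\Phi}
\newcommand\MU{\boldsymbol\mu}
\newcommand\DELTA{\boldsymbol\Delta}
\newcommand\vd{\boldsymbol d}
\newcommand\vm{\boldsymbol m}
\newcommand\vN{\boldsymbol N}
\newcommand\vT{\boldsymbol T}
\newcommand\eps{\varepsilon}
\newcommand\Erw{\mathbb E}
\newcommand\pr{\mathbb P}
\newcommand\fB{\mathfrak B}
\newcommand\BP{\mathrm{BP}}
\newcommand\Po{\mathrm{Po}}
\newcommand\one{\mathbf 1}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title{A short proof of the formula for the random $2$-SAT partition function}
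\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Achlioptas, Coja-Oghlan, Hahn-Klimroth, Lee, M\"uller, Penschuck and Zhou proved that at every density below the satisfiability threshold, the exponential growth rate of the number of solutions of a random $2$-SAT formula is the one predicted by Monasson and Zecchina.
We give a short, elementary proof of this theorem.
Its main ingredient is a deterministic inequality that compares the number of solutions of any satisfiable $2$-SAT formula with its partition function at positive temperature.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Background and motivation}
A random $2$-SAT formula in which the average variable occurs $d$ times is likely to be satisfiable if $d<2$ and unsatisfiable if $d>2$~\cite{CR,Goerdt}.
The reason is that for $d<2$ the consequences of setting one variable spread like a subcritical branching process.
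Counting the solutions took much longer.
Monasson and Zecchina~\cite{MZ} predicted the answer in 1996 by methods from statistical physics, and Achlioptas et al.~\cite{ACH} proved the prediction in 2020.

Much of their proof is devoted to the fact that clauses are hard constraints.
One new clause can destroy every solution, so very rare events must be estimated accurately, and the usual concentration inequalities do not apply.
These difficulties disappear if a violated clause merely incurs a penalty.
We show that the passage from such soft constraints back to hard ones is a short counting argument.
We also reduce the analysis of the fixed point equation behind the formula to a single identity.
In both places the estimate we need is that the subcritical branching process has finite expected size.

\subsection{The main result}
Let $\PHI=\PHI_n$ be the formula on the variables $x_1,\ldots,x_n$ that consists of $\vm\sim\Po(dn/2)$ independent clauses, each a uniformly random disjunction of two literals on distinct variables.
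Write $Z(\PHI)$ for its number of satisfying assignments.

Given a probability measure $\pi$ on $(0,1)$, take independent random variables $\vd^-,\vd^+\sim\Po(d/2)$ and $\MU_{\pi,1},\MU_{\pi,2},\ldots\sim\pi$, and let $\BP_d(\pi)$ be the law of
\begin{equation*}
\frac{\prod_{i=1}^{\vd^-}\MU_{\pi,i}}{\prod_{i=1}^{\vd^-}\MU_{\pi,i}+\prod_{i=1}^{\vd^+}\MU_{\pi,i+\vd^-}}.
\end{equation*}
We iterate this operator, starting from the point mass $\delta_{1/2}$.

\begin{theorem}[{\cite[Theorem 1.1]{ACH}}]\label{Thm_Z}
Let $0<d<2$.
Then $\BP_d^\ell(\delta_{1/2})$ converges weakly to a probability measure $\pi_d$ on $(0,1)$ as $\ell\to\infty$, and
\begin{equation}\label{eqZ}
\lim_{n\to\infty}\frac1n\log Z(\PHI)=
\Erw\left[\log\left(\prod_{i=1}^{\vd^-}\MU_{\pi_d,i}+\prod_{i=1}^{\vd^+}\MU_{\pi_d,i+\vd^-}\right)
-\frac d2\log\left(1-\MU_{\pi_d,1}\MU_{\pi_d,2}\right)\right]
\quad\text{in probability}.
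\end{equation}
Both logarithms on the right are integrable.
\end{theorem}

\subsection{Soft constraints}
For a $2$-SAT formula $\Phi$ and a truth assignment $\sigma$ let $v(\sigma)$ be the number of violated clauses, counted with multiplicity.
For $0<\eps<1$ define the soft partition function
\[
Z_\eps(\Phi)=\sum_\sigma\eps^{v(\sigma)}.
\]
The \emph{Boltzmann distribution} of $\Phi$ gives $\sigma$ the probability $\eps^{v(\sigma)}/Z_\eps(\Phi)$.

Each clause $l\vee l'$ yields two implications $\neg l\to l'$ and $\neg l'\to l$.
Let $R(l)$ be the set of literals that can be reached from the literal $l$ along implications, including $l$ itself.
Set $r(l)=0$ if $R(l)$ contains a literal together with its negation, and $r(l)=|R(l)|$ otherwise.
The following inequality involves no randomness.

\begin{theorem}\label{Thm_repair}
For every satisfiable $2$-SAT formula $\Phi$ and every $0<\eps<1$,
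\[
Z(\Phi)\leq Z_\eps(\Phi)\leq Z(\Phi)\prod_{l}\left(1+\eps2^{r(l)}\right),
\]
where $l$ ranges over all literals on the variables of $\Phi$.
\end{theorem}

\subsection{Preliminaries and notation}
We fix $0<d<2$.
An event holds w.h.p.\ if its probability tends to one as $n\to\infty$.
We ignore the order of the clauses and of the literals within a clause.
Distances refer to the multigraph whose vertices are the variables and whose edges are the clauses.
The proof quotes three standard facts and no result of~\cite{ACH}.

\begin{fact}[\cite{CR,Goerdt}]\label{Fact_sat}
For $c<1$, a formula of $\lfloor cn\rfloor$ independent uniformly random $2$-clauses on $n$ variables is satisfiable w.h.p.
Hence $Z(\PHI)>0$ w.h.p.
\end{fact}

\begin{fact}[Azuma's inequality, {\cite[Chapter 7]{AS}}]\label{Fact_Azuma}
If $X$ is a function of $m$ independent random variables and changing any one of them changes $X$ by at most $\beta$, then $\pr[|X-\Erw X|>t]\leq2\exp(-t^2/(2m\beta^2))$ for all $t>0$.
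\end{fact}

\begin{fact}[see, e.g., {\cite[Chapter 2]{Hofstad}}]\label{Fact_local}
Fix $k,\ell\geq1$ and consider a multigraph on $n$ vertices with $\Po((d+o(1))n/2)$ independent uniformly random edges.
The depth-$\ell$ neighbourhoods of $k$ given vertices are disjoint trees w.h.p.
They can be coupled so as to agree w.h.p.\ with $k$ independent $\Po(d)$ Galton-Watson trees cut off at depth $\ell$.
\end{fact}

The last fact is the usual breadth-first search coupling.
As long as boundedly many vertices have been found, the next vertex has $\Po(d+o(1))$ new edges, and each of these leads to a known vertex with probability $O(1/n)$.

\section{Overview}\label{Sec_overview}

There are three steps.
We first solve the Belief Propagation recursion on a random tree, for soft and hard constraints at once.
We then compute $n^{-1}\log Z_\eps(\PHI)$ for fixed $\eps>0$.
Finally, Theorem~\ref{Thm_repair} lets us send $\eps$ to zero.

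\subsection{Step 1: density evolution and Gibbs uniqueness}
Let $\vT$ be the Galton-Watson tree with root $o$ in which each vertex $x$ has two sets $\partial^-x$, $\partial^+x$ of children, of independent $\Po(d/2)$ sizes.
We read $\vT$ as a formula, with the clause $\neg x\vee y$ for $y\in\partial^-x$ and the clause $x\vee y$ for $y\in\partial^+x$.
Let $\vN_x$ count the vertices that can be reached from $x$ by repeatedly passing to a $\partial^-$-child, including $x$ itself.
Then $\vN=\vN_o$ is the total progeny of a $\Po(d/2)$ branching process, and
\begin{equation}\label{eqN}
\vN_x=1+\sum_{y\in\partial^-x}\vN_y,\qquad \Erw\vN=\sum_{j\geq0}(d/2)^j<\infty.
\end{equation}

Let $0\leq\eps<1$, where $\eps=0$ stands for hard constraints.
For a family $p=(p_y)$ of numbers in $[0,1]$ put
\[
P_x^\pm(p)=\prod_{y\in\partial^\pm x}f_\eps(p_y),\qquad\text{where}\quad f_\eps(t)=\eps+(1-\eps)t\in[t,1].
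\]
The Belief Propagation recursion is
\begin{equation}\label{eqBP}
p_x=\frac{P_x^-(p)}{P_x^-(p)+P_x^+(p)}.
\end{equation}
To bound its solutions from below and above, set $a_x^{(0)}=0$ and $b_x^{(0)}=1$ for all $x$, and
\begin{equation}\label{eqab}
a_x^{(\ell+1)}=\frac{P_x^-(a^{(\ell)})}{P_x^-(a^{(\ell)})+P_x^+(b^{(\ell)})},\qquad
b_x^{(\ell+1)}=\frac{P_x^-(b^{(\ell)})}{P_x^-(b^{(\ell)})+P_x^+(a^{(\ell)})}.
\end{equation}
By induction all $b_x^{(\ell)}$ are positive, so no denominator in \eqref{eqab} vanishes, even if $\eps=0$.
The quotient $s/(s+t)$ is non-decreasing in $s$ and non-increasing in $t$.
Induction therefore shows that the intervals $[a_x^{(\ell)},b_x^{(\ell)}]$ are non-empty and nested.
For the same reason, if we choose any values $p_y\in[0,1]$ at depth $\ell$ and \eqref{eqBP} holds at all smaller depths, then $a_x^{(j)}\leq p_x\leq b_x^{(j)}$ for $x$ at depth $\ell-j$.
In particular,
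\begin{equation}\label{eqsandwich}
a_o^{(\ell)}\leq p_o\leq b_o^{(\ell)}.
\end{equation}
Define $\MU_\eps=\lim_{\ell\to\infty}a_o^{(\ell)}$.
In Section~\ref{Sec_tree} we show that the intervals shrink to this point.

\begin{proposition}\label{Prop_tree}
For each $0\leq\eps<1$ we have $\lim_{\ell\to\infty}b_o^{(\ell)}=\MU_\eps\geq2^{-\vN}$ almost surely, and $1-\MU_\eps$ has the same law as $\MU_\eps$.
Moreover, $\lim_{\eps\to0}\MU_\eps=\MU_0$ almost surely.
\end{proposition}

Let $\vT_1,\vT_2,\ldots$ be copies of $\vT$, independent of each other and of $\vd^\pm$.
Write $\MU_{\eps,i}$ and $\vN_i$ for the corresponding copies of $\MU_\eps$ and $\vN$.
The Bethe free entropy is
\begin{equation}\label{eqBethe}
\fB_\eps=\Erw\log\left(\prod_{i=1}^{\vd^-}f_\eps(\MU_{\eps,i})+\prod_{i=1}^{\vd^+}f_\eps(\MU_{\eps,i+\vd^-})\right)
-\frac d2\,\Erw\log\bigl(1-(1-\eps)\MU_{\eps,1}\MU_{\eps,2}\bigr).
\end{equation}

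\begin{corollary}\label{Cor_tree}
The law $\pi_d$ of $\MU_0$ is a probability measure on $(0,1)$, and $\BP_d^\ell(\delta_{1/2})\to\pi_d$ weakly.
Both logarithms in \eqref{eqBethe} are integrable, $\fB_0$ is the right-hand side of \eqref{eqZ}, and $\lim_{\eps\to0}\fB_\eps=\fB_0$.
\end{corollary}

\begin{proof}
Almost surely $\MU_0>0$, and hence by symmetry $\MU_0<1$.
If we run \eqref{eqBP} with $\eps=0$ from the value $1/2$ at depth $\ell$, then $p_o$ has law $\BP_d^\ell(\delta_{1/2})$.
By \eqref{eqsandwich} and Proposition~\ref{Prop_tree}, this $p_o$ tends to $\MU_0$ almost surely.

The first logarithm in \eqref{eqBethe} lies between $-\sum_{i\leq\vd^-}\vN_i\log2$ and $\log2$.
In the second we may replace $\MU_{\eps,1}$ by $1-\MU_{\eps,1}$ without changing its law, and then it lies between $\log\MU_{\eps,1}\geq-\vN_1\log2$ and $0$.
These bounds do not depend on $\eps$ and are integrable by \eqref{eqN}.
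Dominated convergence gives $\fB_\eps\to\fB_0$.
\end{proof}

\subsection{Step 2: the Aizenman-Sims-Starr scheme}
For $\eps>0$ a single clause changes $\log Z_\eps$ by a bounded amount.
So $\log Z_\eps(\PHI)$ is concentrated, and we can find its mean by comparing $\PHI_{n+1}$ with $\PHI_n$ while disregarding all events of probability $o(1)$.
This is done in Section~\ref{Sec_soft}.

\begin{proposition}\label{Prop_soft}
For each $0<\eps<1$ we have $n^{-1}\log Z_\eps(\PHI)\to\fB_\eps$ in probability.
\end{proposition}

\subsection{Step 3: from soft to hard constraints}
In Section~\ref{Sec_hard} we prove Theorem~\ref{Thm_repair} and check that in $\PHI$ each $r(l)$ is stochastically dominated by $\vN$.
The result is a bound that is uniform in $n$.

\begin{proposition}\label{Prop_hard}
For all $n\geq2$, $0<\eps<1$ and $\delta>0$,
\[
\pr\left[Z(\PHI)>0\text{ and }|\log Z_\eps(\PHI)-\log Z(\PHI)|>\delta n\right]\leq\frac2\delta\,\Erw\log\left(1+\eps2^{\vN}\right).
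\]
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{Thm_Z}]
By Corollary~\ref{Cor_tree} it remains to show that $n^{-1}\log Z(\PHI)\to\fB_0$ in probability.
Let $\delta>0$.
For all small $\eps>0$ we have $|\fB_\eps-\fB_0|<\delta$, so Fact~\ref{Fact_sat} and Propositions~\ref{Prop_soft} and~\ref{Prop_hard} give
\[
\limsup_{n\to\infty}\pr\left[\left|n^{-1}\log Z(\PHI)-\fB_0\right|>3\delta\right]\leq\frac2\delta\,\Erw\log\left(1+\eps2^{\vN}\right).
\]
As $\eps\to0$ the right-hand side vanishes by dominated convergence, because $0\leq\log(1+\eps2^{\vN})\leq\vN+1$.
\end{proof}

\section{Discussion}

The closest earlier work is the original proof~\cite{ACH}, and several ideas come from there.
One is the plan of combining Gibbs uniqueness on the tree with the scheme of Aizenman, Sims and Starr~\cite{ASS}, including the coupling in Section~\ref{Sec_soft}.
Another is the observation that overwriting a set of $r$ literals that is closed under implication costs a factor of at most $2^r$.
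A third is that the symmetry of the signs produces the contraction factor $d/2$.

The two proofs differ in three places.
First, \cite[Sections 4 and 5]{ACH} obtains $\pi_d$ from a contraction in the Wasserstein metric $W_2$.
It then proves Gibbs uniqueness by constructing an extremal boundary condition that depends on the tree, truncating infinite log-likelihood ratios, and showing that a second operator contracts in $W_1$.
We pass to the monotone limit of \eqref{eqab} first.
There all logarithms are integrable, and the identity \eqref{eqkey} yields both results.
Second, \cite[Section 6]{ACH} runs the Aizenman-Sims-Starr scheme with hard constraints.
This requires second moment bounds for Unit Clause Propagation, which rest on an analysis of cycles down to events of probability $O(n^{-2})$.
Theorem~\ref{Thm_repair} replaces all of it.
Its proof follows implications only inside one fixed satisfying assignment, where contradictions cannot occur.
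Third, \cite[Section 7]{ACH} derives concentration from the interpolation bound of Panchenko and Talagrand~\cite{PT}, whereas Azuma's inequality suffices here.

The soft model was studied by Talagrand~\cite{Talagrand}, Montanari and Shah~\cite{MS} and Panchenko~\cite{Panchenko}, and Step~2 is a standard argument in that setting.
Propagating upper and lower bounds as in \eqref{eqab} is also a known device; see~\cite{MS} for random $k$-SAT and~\cite{AB} for monotonicity arguments in distributional recursions.
For $2$-SAT the result of~\cite{MS} covers all $\eps>0$ if $d<1.16\ldots$, and Proposition~\ref{Prop_soft} covers all $d<2$.
The exchange of the limits $\eps\to0$ and $n\to\infty$ is named in~\cite[Section 3]{ACH} as the obstacle to counting solutions by way of the soft model.
Theorem~\ref{Thm_repair}, which appears to be new, justifies this exchange for $d<2$ in the sense of convergence in probability.

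Later work builds on the approach of~\cite{ACH}.
The central limit theorem for $\log Z(\PHI)$ in~\cite{CLT} quotes its Gibbs uniqueness result.
The extension to $k\geq3$ in the uniqueness regime~\cite{kSAT} again uses interpolation and the Aizenman-Sims-Starr scheme with hard constraints.
For large $k$, He, Li and Yang~\cite{HLY} recently proved the Bethe formula up to the condensation threshold by other methods.
Our argument uses the implication structure of $2$-clauses and makes no claim about $k\geq3$.

\section{Proof of Proposition~\ref{Prop_tree}}\label{Sec_tree}

Fix $0\leq\eps<1$ and let $a_x\leq b_x$ be the monotone limits of $a_x^{(\ell)}$ and $b_x^{(\ell)}$, so that $a_o=\MU_\eps$.
The denominators in \eqref{eqab} are at most $2$ and $f_\eps(t)\geq t$.
Hence $a_x\geq\frac12\prod_{y\in\partial^-x}a_y$.
Almost surely all $\vN_x$ are finite, and then induction on $\vN_x$ via \eqref{eqN} gives
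\begin{equation}\label{eqlower}
2^{-\vN_x}\leq a_x\leq b_x\leq1.
\end{equation}

Put $A^\pm=P_o^\pm(a)$ and $B^\pm=P_o^\pm(b)$.
Given the children of the root, their pairs $(a_y,b_y)$ are independent copies of $(a_o,b_o)$.
So by \eqref{eqN} and \eqref{eqlower}, the numbers $a_o,b_o,A^\pm,B^\pm$ lie in $(0,1]$ and have integrable logarithms.
Letting $\ell\to\infty$ in \eqref{eqab}, we get $a_o=A^-/(A^-+B^+)$ and $b_o=B^-/(B^-+A^+)$.
Therefore
\begin{equation}\label{eqkey}
\log\frac{b_o}{a_o}=\log\frac{B^-}{A^-}+\log(A^-+B^+)-\log(A^++B^-),
\end{equation}
and every term is integrable.
The pairs $(A^-,B^-)$ and $(A^+,B^+)$ are independent and identically distributed, so the last two terms cancel in expectation.
Since $f_\eps(t)/t$ is non-increasing, we obtain
\[
0\leq\Erw\log\frac{b_o}{a_o}=\Erw\log\frac{B^-}{A^-}=\frac d2\,\Erw\log\frac{f_\eps(b_o)}{f_\eps(a_o)}\leq\frac d2\,\Erw\log\frac{b_o}{a_o}<\infty.
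\]
As $d<2$, this forces $a_o=b_o$ almost surely.
It follows that $A^\pm=B^\pm$ almost surely, and thus $\MU_\eps=A^-/(A^-+A^+)$ has the same law as $1-\MU_\eps$.

Finally, fix the tree and $\ell$.
The endpoints of $[a_o^{(\ell)},b_o^{(\ell)}]$ are continuous functions of $\eps\in[0,1)$, and the interval contains $\MU_\eps$.
So every limit point of $\MU_\eps$ as $\eps\to0$ lies in the interval $[a_o^{(\ell)},b_o^{(\ell)}]$ for $\eps=0$.
Almost surely these intervals shrink to $\MU_0$ as $\ell\to\infty$.
\qed

\section{Proof of Proposition~\ref{Prop_soft}}\label{Sec_soft}

Fix $0<\eps<1$.
Let $\PHI'$ be a random formula on $x_1,\ldots,x_n$ with $\Po(d(n-1)/2)$ clauses, and let $\langle\,\cdot\,\rangle$ denote the average under its Boltzmann distribution.

\begin{lemma}\label{Lem_local}
Fix $k$ and let $l_1,\ldots,l_k$ be literals on distinct variables.
Let $\boldsymbol\nu_n$ be the joint law of their truth values under the Boltzmann distribution of $\PHI'$.
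Then $\boldsymbol\nu_n$, viewed as a random vector with $2^k$ entries, converges in distribution to the random product measure $\boldsymbol\nu$ whose $i$-th coordinate is true with probability $\MU_{\eps,i}$.
\end{lemma}

\begin{proof}
Permuting or negating variables preserves the law of $\PHI'$, so we may assume that $l_i=x_i$.
Fix $\ell\geq1$ and apply Fact~\ref{Fact_local} to $x_1,\ldots,x_k$.
In each of the $k$ trees, negate every non-root variable that occurs negatively in the clause joining it to its parent.
The signs with which the parents occur remain independent and uniform.
So we may couple $\PHI'$ with $\vT_1,\ldots,\vT_k$ such that w.h.p.\ the $k$ neighbourhoods are disjoint and agree with these trees down to depth $\ell$.

Suppose that they do.
Condition the Boltzmann distribution on the values of all variables at distance at least $\ell$ from $\{x_1,\ldots,x_k\}$.
This makes the $k$ trees independent.
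For a variable $x$ in one of them, let $p_x$ be the conditional probability that $x$ is true in the subformula formed by $x$ and its descendants; at depth $\ell$ this is $0$ or $1$.
Setting $x$ to true satisfies the clauses that join it to $\partial^+x$, while the clause that joins it to $y\in\partial^-x$ has average weight $p_y+\eps(1-p_y)=f_\eps(p_y)$.
Setting $x$ to false exchanges the roles of $\partial^+x$ and $\partial^-x$.
Thus the $p_x$ satisfy \eqref{eqBP}.

By \eqref{eqsandwich}, both $p_{x_i}$ and $\MU_{\eps,i}$ lie in the interval $[a_o^{(\ell)},b_o^{(\ell)}]$ of $\vT_i$.
So the total variation distance between $\boldsymbol\nu$ and the conditional law of $x_1,\ldots,x_k$ is at most the sum of the lengths of these $k$ intervals.
The same bound holds for $\boldsymbol\nu_n$, which is an average of the conditional laws.
Hence, under our coupling,
\[
\Erw\, d_{\mathrm{TV}}(\boldsymbol\nu_n,\boldsymbol\nu)\leq k\,\Erw\bigl[b_o^{(\ell)}-a_o^{(\ell)}\bigr]+o(1).
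\]
By Proposition~\ref{Prop_tree} the expectation on the right tends to zero as $\ell\to\infty$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{Prop_soft}]
We extend $\PHI'$ in two ways, using fresh randomness.
To get $\PHI''$, add $\DELTA\sim\Po(d/2)$ random clauses, which we write as $\neg u_{2i-1}\vee\neg u_{2i}$ with literals $u_j$.
To get $\PHI'''$, add the variable $x_{n+1}$, the clauses $\neg x_{n+1}\vee l_i$ for $i\leq\vd^-$ and the clauses $x_{n+1}\vee l_{i+\vd^-}$ for $i\leq\vd^+$.
Here the $l_j$ are independent uniform literals on $x_1,\ldots,x_n$.
By superposition and thinning of Poisson variables, $\PHI''$ has the law of $\PHI_n$ and $\PHI'''$ has the law of $\PHI_{n+1}$.
Moreover,
\begin{align*}
\frac{Z_\eps(\PHI'')}{Z_\eps(\PHI')}&=\left\langle\prod_{i=1}^{\DELTA}\eps^{\one\{u_{2i-1}\text{ and }u_{2i}\text{ true}\}}\right\rangle\in[\eps^{\DELTA},1],\\
\frac{Z_\eps(\PHI''')}{Z_\eps(\PHI')}&=\left\langle\prod_{i=1}^{\vd^-}\eps^{\one\{l_i\text{ false}\}}+\prod_{i=1}^{\vd^+}\eps^{\one\{l_{i+\vd^-}\text{ false}\}}\right\rangle\in[\eps^{\vd^-},2].
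\end{align*}
Condition on $\DELTA$ and $\vd^\pm$.
In either line the literals are independent of $\PHI'$ and w.h.p.\ belong to distinct variables, and the ratio is a linear function of the joint law of their truth values.
By Lemma~\ref{Lem_local} the two ratios therefore converge in distribution to
\[
\prod_{i=1}^{\DELTA}\bigl(1-(1-\eps)\MU_{\eps,2i-1}\MU_{\eps,2i}\bigr)\qquad\text{and}\qquad
\prod_{i=1}^{\vd^-}f_\eps(\MU_{\eps,i})+\prod_{i=1}^{\vd^+}f_\eps(\MU_{\eps,i+\vd^-}),
\]
respectively.
With $\beta=\log(1/\eps)$, the logarithms of the ratios are bounded in absolute value by the integrable variable $1+\beta(\DELTA+\vd^-)$.
So their expectations converge as well, and
\[
\Erw\log Z_\eps(\PHI_{n+1})-\Erw\log Z_\eps(\PHI_n)
=\Erw\log\frac{Z_\eps(\PHI''')}{Z_\eps(\PHI')}-\Erw\log\frac{Z_\eps(\PHI'')}{Z_\eps(\PHI')}\longrightarrow\fB_\eps.
\]
Summing over $n$ gives $n^{-1}\Erw\log Z_\eps(\PHI)\to\fB_\eps$.

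It remains to show concentration.
Adding, deleting or replacing a clause changes $\log Z_\eps$ by at most $\beta$.
Let $\PHI$ and $\tilde\PHI$ consist of the first $\vm$ and the first $\lceil dn/2\rceil$ terms of one sequence of independent random clauses.
Then
\[
\Erw\bigl|\log Z_\eps(\PHI)-\log Z_\eps(\tilde\PHI)\bigr|\leq\beta\,\Erw\bigl|\vm-\lceil dn/2\rceil\bigr|=O(\sqrt n),
\]
and by Fact~\ref{Fact_Azuma} the variable $\log Z_\eps(\tilde\PHI)$ is within $n^{2/3}$ of its mean w.h.p.
The proposition follows.
\end{proof}

\begin{remark}
Although we do not need it, the argument also gives~\cite[Theorem 1.2]{ACH}, which says that Belief Propagation approximates the marginal of $x_1$ under every boundary condition taken from a satisfying assignment.
Run the proof of Lemma~\ref{Lem_local} on $\PHI$ with $k=1$ and $\eps=0$.
The denominators in \eqref{eqBP} are positive, because the satisfying assignment extends the boundary condition to every subtree.
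The estimate after $\ell$ rounds of Belief Propagation is the result of \eqref{eqBP} started from $1/2$ at depth $\ell$.
By \eqref{eqsandwich} it differs from all the conditional marginals by at most $b_o^{(\ell)}-a_o^{(\ell)}$.
\end{remark}

\section{Proof of Proposition~\ref{Prop_hard}}\label{Sec_hard}

We begin with the deterministic inequality.
The idea is to repair an arbitrary assignment by copying a few values from a fixed solution.

\begin{proof}[Proof of Theorem~\ref{Thm_repair}]
The lower bound is clear.
For the upper bound fix a satisfying assignment and let $\tau$ be its set of true literals.
For $L\subseteq\tau$ let $R(L)=\bigcup_{l\in L}R(l)$.
True literals imply only true literals, so $R(L)\subseteq\tau$.
In particular $R(L)$ contains no literal together with its negation, and $|R(L)|\leq\sum_{l\in L}r(l)$.

Let $\Sigma_L$ be the set of assignments $\sigma$ such that every clause violated by $\sigma$ contains a literal from $L$.
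Given $\sigma\in\Sigma_L$, obtain $\sigma'$ by making all literals of $R(L)$ true and leaving the other variables unchanged.
We claim that $\sigma'$ satisfies $\Phi$.
Suppose that it violates a clause $l\vee l'$.
Then $l,l'\notin R(L)$.
Since $R(L)$ is closed under implication, also $\neg l',\neg l\notin R(L)$.
So neither variable of the clause was changed, and $\sigma$ violates a clause that contains no literal from $L$.
This contradicts $\sigma\in\Sigma_L$.

Each $\sigma'$ arises from at most $2^{|R(L)|}$ assignments $\sigma$.
Hence $|\Sigma_L|\leq Z(\Phi)\prod_{l\in L}2^{r(l)}$.
Furthermore, every assignment $\sigma$ lies in some $\Sigma_L$ with $|L|\leq v(\sigma)$, because we can pick a literal of $\tau$ from each violated clause.
Therefore
\[
Z_\eps(\Phi)\leq\sum_{L\subseteq\tau}\eps^{|L|}|\Sigma_L|
\leq Z(\Phi)\sum_{L\subseteq\tau}\prod_{l\in L}\eps2^{r(l)}
=Z(\Phi)\prod_{l\in\tau}\left(1+\eps2^{r(l)}\right).\qedhere
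\]
\end{proof}

\begin{lemma}\label{Lem_dom}
In $\PHI$ the variable $r(l)$ is stochastically dominated by $\vN$, for every literal $l$.
\end{lemma}

\begin{proof}
The multiplicities of the possible clauses in $\PHI$ are independent Poisson variables, and the expected number of clauses that contain a given literal is $d/2$.
Starting from $l$, process the literals found so far one at a time, each once.
To process $u$, reveal the multiplicities of all clauses $\neg u\vee w$ that are still unrevealed, and declare $w$ found whenever such a clause is present.
Given the past, the number of literals found in a step is dominated by $\Po(d/2)$.
So the size of the final set $R'\subseteq R(l)$ of found literals is dominated by $\vN$.

When we process $u$, a clause $\neg u\vee w$ of $\PHI$ is skipped only if it was revealed earlier, while processing $\neg w$.
In that case $w,\neg w\in R(l)$ and $r(l)=0$.
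If no clause is ever skipped, then $R'=R(l)$.
Either way $r(l)\leq|R'|$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{Prop_hard}]
If $Z(\PHI)>0$, then Theorem~\ref{Thm_repair} shows that
\[
0\leq\log Z_\eps(\PHI)-\log Z(\PHI)\leq\sum_l\log\left(1+\eps2^{r(l)}\right).
\]
The sum is non-negative for every formula, and by Lemma~\ref{Lem_dom} its expectation is at most $2n\,\Erw\log(1+\eps2^{\vN})$.
Now apply Markov's inequality.
\end{proof}

\begin{thebibliography}{99}

\bibitem{ACH} D.~Achlioptas, A.~Coja-Oghlan, M.~Hahn-Klimroth, J.~Lee, N.~M\"uller, M.~Penschuck, G.~Zhou: The random 2-SAT partition function. arXiv:2002.03690 (2020). Published as: The number of satisfying assignments of random 2-SAT formulas. Random Structures and Algorithms {\bf58} (2021) 609--647. Section and theorem numbers refer to the arXiv version.

\bibitem{ASS} M.~Aizenman, R.~Sims, S.~Starr: Extended variational principle for the Sherrington-Kirkpatrick spin-glass model. Physical Review B {\bf68} (2003) 214403.

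\bibitem{AB} D.~Aldous, A.~Bandyopadhyay: A survey of max-type recursive distributional equations. Annals of Applied Probability {\bf15} (2005) 1047--1110.

\bibitem{AS} N.~Alon, J.~Spencer: The probabilistic method. 4th edition, Wiley (2016).

\bibitem{kSAT} A.~Chatterjee, A.~Coja-Oghlan, C.~Greenhill, V.~Pfenninger, M.~Rolvien, P.~Zakharov, K.~Zampetakis: The random $k$-SAT Gibbs uniqueness threshold revisited. arXiv:2506.01359 (2025).

\bibitem{CLT} A.~Chatterjee, A.~Coja-Oghlan, N.~M\"uller, C.~Riddlesden, M.~Rolvien, P.~Zakharov, H.~Zhu: The number of random 2-SAT solutions is asymptotically log-normal. Proc.\ APPROX/RANDOM (2024) 39:1--39:15; arXiv:2405.03302.

\bibitem{CR} V.~Chv\'atal, B.~Reed: Mick gets some (the odds are on his side). Proc.\ 33rd FOCS (1992) 620--627.

\bibitem{Goerdt} A.~Goerdt: A threshold for unsatisfiability. Journal of Computer and System Sciences {\bf53} (1996) 469--486.

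\bibitem{HLY} K.~He, Z.~Li, K.~Yang: Condensation and counting in random $k$-SAT. arXiv:2612.43793.

\bibitem{Hofstad} R.~van der Hofstad: Random graphs and complex networks, Volume 2. Cambridge University Press (2024).

\bibitem{MZ} R.~Monasson, R.~Zecchina: Entropy of the $K$-satisfiability problem. Physical Review Letters {\bf76} (1996) 3881.

\bibitem{MS} A.~Montanari, D.~Shah: Counting good truth assignments of random $k$-SAT formulae. Proc.\ 18th SODA (2007) 1255--1264.

\bibitem{Panchenko} D.~Panchenko: On the replica symmetric solution of the $K$-sat model. Electronic Journal of Probability {\bf19} (2014), no.~67.

\bibitem{PT} D.~Panchenko, M.~Talagrand: Bounds for diluted mean-fields spin glass models. Probability Theory and Related Fields {\bf130} (2004) 319--336.

\bibitem{Talagrand} M.~Talagrand: The high temperature case for the random $K$-sat problem. Probability Theory and Related Fields {\bf119} (2001) 187--212.

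\end{thebibliography}

\end{document}
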